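\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\elements}{\mathcal E}
\newcommand{\sets}{\mathcal S}
\newcommand{\unc}{\overline{\Gamma}}
\newcommand{\tO}{\tilde O}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\tTh}{\tilde\Theta}

\title{Optimal Streaming Algorithms for Coverage Problems with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Bateni, Esfandiari and Mirrokni showed that coverage problems on $n$ sets can be approximated in one pass over an edge-arrival stream, in space essentially independent of the number of elements. For set cover with a $\lambda$ fraction of outliers, they obtain the factor $(1+\eps)\ln\frac1\lambda$ in $\tO(n/\lambda^3)$ space. We obtain this factor in $\tO(n/\lambda)$ space, also in polynomial time, and prove that this space is optimal even with polylogarithmically many passes.

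More generally, we determine up to logarithmic factors the one-pass space needed when the running time is unrestricted and the solution may have $1+\eps$ times as many sets as its benchmark.
\begin{enumerate}
\item Set cover with $\lambda$ outliers, measured as in earlier work against the smallest full cover, takes $\tTh\big(\frac{n}{\lambda(\eps+\lambda)}\big)$ space.
\item Measured against the smallest cover that itself has $\lambda$ outliers, it takes $\tTh\big(\frac{n^2}{\lambda\eps(1+\eps)}\big)$ space, for factors up to order $(n/\lambda)^{1/3}$.
\item Covering a $1-\delta$ fraction of what the best $k$ sets cover takes $\tTh\big(\frac{n}{\delta(\eps+\delta)}\big)$ space.
\end{enumerate}
All the algorithms use one sketch, whose error on a solution is bounded by the gain from adding a few more sets to that solution.
\end{abstract}

\section{Introduction}
In an edge-arrival stream, a set system is revealed one membership at a time. Covering every element in one pass is expensive, since a small approximation factor requires storing nearly the whole input~\cite{AKL}. Bateni, Esfandiari and Mirrokni~\cite{BEM} showed that this changes once a small fraction of the coverage may be given up. The one-pass algorithms in their main theorem use space nearly linear in the number of sets, but cubic in the inverse of that fraction.

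This paper finds the true cost of accuracy. An algorithm has two kinds of slack: it may cover fewer elements than its benchmark, and it may use more sets. We give matching upper and lower bounds in terms of both.

\subsection{Preliminaries}
\paragraph{Coverage problems.}
The input is a family $\sets$ of $n\ge2$ sets whose union is a ground set $\elements$ of $m$ elements. The degree $\deg(e)$ is the number of sets containing $e$. For $S\subseteq\sets$, let $\Gamma(S)$ be the set of elements covered by $S$, and let $\unc(S)=\elements\setminus\Gamma(S)$. Put $\opt_k=\max_{|S|\le k}|\Gamma(S)|$. Let $k^*$ be the size of a smallest full cover, and let $k_\lambda$ be the least size of a family $S$ with $|\unc(S)|\le\lambda m$. For $0\le\eps\le n$ and $\lambda,\delta\in(0,\frac12]$ we study three problems.
\begin{itemize}
\item \emph{Set cover with $\lambda$ outliers:} find at most $\lceil(1+\eps)k^*\rceil$ sets that miss at most $\lambda m$ elements.
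\item \emph{Strict set cover with $\lambda$ outliers:} the same, with $k_\lambda$ in place of $k^*$.
\item \emph{Bicriteria $k$-cover:} given $k$, find at most $\lceil(1+\eps)k\rceil$ sets that cover at least $(1-\delta)\opt_k$ elements. Our bounds are for the worst case over $k$.
\end{itemize}

\paragraph{Streaming model.}
The numbers $n$ and $m$ are known. The \emph{edges}, that is, the pairs formed by a set and one of its elements, arrive in arbitrary order. Our algorithms tolerate repeated edges, and our hard instances have none. The answer is computed from the final memory state and written to a write-only tape. Space is measured in bits, and a tilde hides factors polylogarithmic in $n$, $m$, $1/\lambda$ and $1/\delta$. The algorithms succeed with probability at least $1-\frac1n$, and the lower bounds hold for success probability $\frac23$. Running time is unrestricted unless we say otherwise.

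\subsection{Related work}
The closest work is~\cite{BEM}. For constant $\eps$, the second item of its Theorem~1.1 finds $(1+\eps)k^*\ln\frac1\lambda$ sets with $\lambda$ outliers in $\tO(n/\lambda^3)$ space. We know of no later improvement. The problem is defined there with the benchmark $k_\lambda$, whereas the proof compares with $k^*$. We will see that the two benchmarks have different complexities. Emek and Ros\'en~\cite{ER} and Chakrabarti and Wirth~\cite{CW} study outliers when whole sets arrive and $\tO(m)$ space is available.

For $k$-cover without extra sets, a $(1-\delta)$-approximation takes $\tO(n/\delta^3)$ space~\cite{BEM,MV}, and Ene et al.~\cite{Ene} extend the sketch of~\cite{BEM} to deletions. McGregor and Vu~\cite{MV} obtain the factor $1-\frac1e-\delta$ in $\tO(n/\delta^2)$ space for set arrival. Assadi~\cite{Assadi} proves an $\tOm(n/\delta^2)$ lower bound for the factor $1-\delta$. Indyk and Vakilian~\cite{IV} treat the opposite regime, in which only a small fraction of $\opt_k$ is covered.

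For full set cover, one-pass $\alpha$-approximation takes $\tTh(nm/\alpha)$ space when $\alpha$ is well below $\sqrt m$~\cite{AKL}; see~\cite{KKA} for larger factors. The multi-pass algorithms of~\cite{HIMV,BEM} are optimal up to a constant factor in the number of passes, by a theorem of Assadi and Sundaresan~\cite{AS}. We do not revisit that problem.

\subsection{Results and techniques}
Table~\ref{tab} compares our bounds with earlier ones.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
Problem & Credit & Number of sets & Space & Time\\
\hline\hline
$\lambda$ outliers & \cite{BEM} & $(1+\eps)k^*\ln\frac1\lambda$, fixed $\eps$ & $\tO(n/\lambda^3)$ & polynomial\\
$\lambda$ outliers & Here & $(1+\eps)k^*\ln\frac1\lambda$, fixed $\eps$ & $\tTh(n/\lambda)$ & polynomial\\
$\lambda$ outliers & Here & $(1+\eps)k^*$ & $\tTh\big(\frac n{\lambda(\eps+\lambda)}\big)$ & any\\
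\hline
$\lambda$ outliers, strict & Here & $(1+\eps)k_\lambda$ & $\tTh\big(\frac{n^2}{\lambda\eps(1+\eps)}\big)$ & any\\
\hline
cover $(1-\delta)\opt_k$ & \cite{BEM,MV,Assadi} & $k$ & $\tO(n/\delta^3)$, $\tOm(n/\delta^2)$ & any\\
cover $(1-\delta)\opt_k$ & Here & $(1+\eps)k$ & $\tTh\big(\frac n{\delta(\eps+\delta)}\big)$ & any\\
\hline
\end{tabular}
\caption{One-pass bounds for edge arrival. Numbers of sets are rounded up. Theorem~\ref{thm:lower} gives the parameter ranges of the lower bounds.}
\label{tab}
\end{table}

\subsubsection{Streaming results}
\begin{theorem}\label{thm:upper}
The following can be done in one pass over an edge-arrival stream.
\begin{enumerate}
\item[(a)] For $\eps\in(0,1]$ and $\lambda\le\frac1e$, find in polynomial time at most $\lceil(1+\eps)k^*\ln\frac1\lambda\rceil$ sets that miss at most $\lambda m$ elements, in $\tO\big(\frac n{\lambda\eps^2}\big)$ space.
\item[(b)] Solve set cover with $\lambda$ outliers in $\tO\big(\frac n{\lambda(\eps+\lambda)}\big)$ space.
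\item[(c)] For $\eps>0$, solve strict set cover with $\lambda$ outliers in $\tO\big(\frac{n^2}{\lambda\eps(1+\eps)}\big)$ space.
\item[(d)] Solve bicriteria $k$-cover in $\tO\big(\frac n{\delta(\eps+\delta)}\big)$ space.
\end{enumerate}
\end{theorem}

The next theorem shows that (b), (c) and (d) are tight in every parameter, and that (a) is tight in $n$ and $\lambda$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following hold whenever $1+\eps\le cn$.
\begin{enumerate}
\item[(a)] Set cover with $\lambda$ outliers needs $\tOm\big(\frac n{r\lambda(1+\eps)}\big)$ space in $r$ passes.
\item[(b)] If $\eps+\lambda\ge\frac1n$, it needs $\tOm\big(\frac n{\lambda(\eps+\lambda)}\big)$ space in one pass.
\item[(c)] If $\eps\ge\frac{10}n$ and $(1+\eps)^3\le cn/\lambda$, the strict problem needs $\Omega\big(\frac{n^2}{\lambda\eps(1+\eps)}\big)$ space in one pass.
\item[(d)] If $\eps+\delta\ge\frac1n$, bicriteria $k$-cover needs $\tOm\big(\frac n{r\delta(\eps+\delta)}\big)$ space in $r$ passes.
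\end{enumerate}
In the hard instances, $m$ is polynomial in $n/\lambda$ or in $n/\delta$.
\end{theorem}

By part (c), for fixed $\lambda$ every constant-factor approximation of $k_\lambda$ needs $\Omega(n^2)$ space. Hence the near-linear bound of~\cite{BEM} has to be read with the benchmark $k^*$ used in its proof.

\subsubsection{Sketching technique}
The sketch of~\cite{BEM} samples elements uniformly and gives every solution the same additive error. We let the error depend on the solution. Suppose that $x$ spare sets are available. Each element gets a \emph{penalty} $\eta_e$, which is smaller than the probability that $x$ suitably chosen random sets cover it, and it is sampled with probability proportional to $1/\eta_e$. When two solutions are compared, the sampling error is essentially the total penalty of the elements on which they differ. This total is at most what $x$ additional sets would gain. So whenever the error is large, the spare sets can repay it. The penalties can be computed from the sample, so the sketch also certifies that a solution is feasible.

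Several ingredients come from earlier work. Sampling elements, and covering those of high degree by random sets, appear in~\cite{DIMV,BEM}. Merging sets is from~\cite{AKL}, and abandoning guesses that use too much memory is from~\cite{MV}. Nonuniform sampling with reweighting is familiar from cut sparsifiers~\cite{BK}, and our penalties play the role of the variance term in empirical Bernstein bounds~\cite{MP}.

\subsection{Organization}
Section~\ref{sec:sketch} defines the sketch, and Section~\ref{sec:alg} derives Theorem~\ref{thm:upper} from it. Appendix~\ref{app:sketch} contains the concentration and space estimates. Appendix~\ref{app:hard} proves Theorem~\ref{thm:lower}.

\section{Sketching with penalties}\label{sec:sketch}
Let $L=\lceil10\ln(mn)\rceil$, and let $c_0\ge1$ be an absolute constant fixed in Appendix~\ref{app:sketch}. The sketch has three parameters: an integer $1\le s\le n$ bounding the size of a solution, a real number $0<x\le s$ of spare sets, and an additive error $0<\gamma\le m$.

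\begin{definition}\label{def:sketch}
Put $\beta=\gamma/(c_0sL)$. For $1\le d\le n$ let
\[
\eta(d)=\frac{x}{8L}\max\Big\{\frac1s,\frac dn\Big\},
\]
and let $p(d)$ be the least power of two that is at least $\min\{1,1/(\beta\eta(d))\}$. Write $\eta_e=\eta(\deg(e))$ and $p_e=p(\deg(e))$. An element is \emph{light} if $\eta_e\le\frac14$, and \emph{heavy} otherwise.

Let $M$ be the least power of two with $M\ge m$, and let $h:\elements\to\{\frac1M,\frac2M,\dots,1\}$ be a $2nL$-wise independent uniform hash function. The sketch $H(s,x,\gamma)$ keeps every light element with $h(e)\le p_e$, together with all its edges, and gives it weight $w_e=1/p_e$. All other elements have weight $0$. The sketch also holds the names of a family $R$ of $\lfloor x\rfloor$ sets drawn uniformly and independently.
\end{definition}

Since $p_e\ge1/m$, a light element is kept with probability exactly $p_e$. For $A\subseteq\elements$ define
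\[
w(A)=\sum_{e\in A}w_e,\qquad \pi(A)=\sum_{e\in A}\eta_ew_e,\qquad w^\pm(A)=w(A)\pm\pi(A).
\]
Note that $\pi(A)\le w(A)/4$. The following theorem, proved in Appendix~\ref{app:sketch}, says that $w^-$ and $w^+$ are simultaneous confidence bounds.

\begin{theorem}\label{thm:sketch}
The sketch $H(s,x,\gamma)$ can be built in one pass and polynomial time. With probability at least $1-(m+9)e^{-L}$, all of the following hold.
\begin{enumerate}
\item[(i)] The family $R$ covers every heavy element.
\item[(ii)] Let $1\le i\le s$, and let $S,T$ be any families of at most $i$ sets each. If $A$ is the set of light elements of $\unc(S)$, or of $\Gamma(T)\setminus\Gamma(S)$, then
\[
w^-(A)-\frac{i\gamma}s\ \le\ |A|\ \le\ w^+(A)+\frac{i\gamma}s .
\]
\item[(iii)] The memory never exceeds $\tO\big(n+n\cdot\frac sx\cdot\frac{\opt_s}\gamma\big)$.
\end{enumerate}
\end{theorem}

Next we bound penalties by marginal gains. This lemma holds for every outcome of the sampling.

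\begin{lemma}\label{lem:penalty}
Let $S,T\subseteq\sets$ with $|T|\le s$, and let $A=\Gamma(T)\setminus\Gamma(S)$.
\begin{enumerate}
\item[(i)] Let $v$ be any nonnegative weights on $\elements$, and let $g$ be the largest $v$-weight that a single set adds to $\Gamma(S)$. Then $\sum_{e\in A}\eta_ev_e\le xg/4$.
\item[(ii)] For an integer $y\ge x$, let $G(S)=\max_{|T'|\le y}w(\Gamma(T')\setminus\Gamma(S))$. Then $\pi(A)\le G(S)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Summing marginal gains over $T$ gives $\sum_{e\in A}v_e\le sg$. Summing them over $\sets$ gives $\sum_{e\in A}\deg(e)v_e\le ng$. Thus $\sum_{e\in A}\eta_ev_e\le\frac x{8L}\cdot2g$, which proves (i).

For (ii), assume $T\neq\emptyset$. Form $T'$ by $y$ independent draws, each uniform in $T$ with probability $\frac12$ and uniform in $\sets$ otherwise. One draw covers a given $e\in A$ with probability at least $\frac12\max\{1/s,\deg(e)/n\}\ge4\eta_e/x$. If $e$ is light, $T'$ therefore covers it with probability at least $1-\exp(-4\eta_e)\ge2\eta_e$. Taking expectations gives $G(S)\ge2\pi(A)$.
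\end{proof}

\section{The streaming algorithms}\label{sec:alg}
Each algorithm builds at most $1+\log_2(mn)$ sketches in parallel. With probability at least $1-\frac1n$, the conclusions of Theorem~\ref{thm:sketch} hold for all of them, and we assume this from now on. An exhaustive search over families needs only $\tO(n)$ further space. We first treat $\eps\le1$, and handle larger $\eps$ at the end of the section.

\subsection{Set cover with outliers}
Call a family $S$ \emph{certified} by $H(s,x,\gamma)$ if $|S|\le s$ and
\[
w^+(\unc(S))+\gamma\le\lambda m .
\]
By Theorem~\ref{thm:sketch}(i) and (ii), $S\cup R$ then misses at most $\lambda m$ elements. The next two algorithms build one sketch for each power of two $\kappa\in[1,n]$. They return the smallest family $S\cup R$ among the certified $S$ that they examine, or $\sets$ if there is none. The answer is therefore feasible. To bound its size, we consider the sketch with $\kappa\le k^*<2\kappa$ and a full cover $O$ of size $k^*$.

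\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $\ell=\ln\frac1\lambda\ge1$, and use
\[
s=\min\{n,\lceil4\kappa\ell\rceil\},\qquad x=\eps\kappa/4,\qquad\gamma=\eps\lambda m/8 .
\]
As $\opt_s\le m$, the space is $\tO(n/(\lambda\eps^2))$. Run the greedy algorithm with the weights $v_e=(1-\eta_e)w_e$, and examine its prefixes $S_0,\dots,S_s$.

Let $K=\lceil(1+\eps)k^*\ell\rceil$. We may assume $K<n$, so that $k^*\le K\le s$. It suffices to show that $S_j$ is certified for $j=K-\lfloor x\rfloor$. Put $u(i)=w^-(\unc(S_i))$, and let $g_i$ be the largest $v$-weight that a set adds to $\Gamma(S_i)$. Then $u(i+1)=u(i)-g_i$, the $g_i$ are nonincreasing, and $g_i\ge u(i)/k^*$ because $O$ is a cover.

Extend $u$ to real arguments by linear interpolation. Its slope at $z$ is at most $-u(z)/k^*$, so $u(z)\le u(0)e^{-z/k^*}$. Moreover $u(0)\le m+\gamma$ by Theorem~\ref{thm:sketch}(ii).

For light elements, $1+\eta_e\le(1-\eta_e)(1+3\eta_e)$. Lemma~\ref{lem:penalty}(i) with $T=O$, followed by the monotonicity of the $g_i$, gives
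\[
w^+(\unc(S_j))\le u(j)+xg_j\le u(j-x).
\]
Since $j-x\ge K-2x\ge k^*(\ell+\eps/2)$, the right side is at most
\[
(m+\gamma)\lambda e^{-\eps/2}\le\lambda me^{-3\eps/8}\le\lambda m(1-\eps/4)\le\lambda m-\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b) for $\eps\le1$]
Use $s=\min\{n,2\kappa\}$, $x=\max\{\eps,\lambda\}\kappa/8$ and $\gamma=\lambda m/4$, and examine all families. Theorem~\ref{thm:sketch}(iii) gives the space bound. The cover $O$ is certified, and if $\eps\ge\lambda$ then $|O\cup R|\le(1+\eps)k^*$.

If $\eps<\lambda$, delete $\lfloor x\rfloor$ random members of $O$. Each element becomes uncovered with probability at most $x/k^*\le\lambda/8$. Also $w^+(\elements)\le\frac53w^-(\elements)\le\frac53(m+\gamma)\le2m$. Hence some outcome $S$ has $w^+(\unc(S))\le\lambda m/4$. This $S$ is certified, and $|S\cup R|\le k^*$.
\end{proof}

\subsection{Strict set cover with outliers}
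Now the benchmark may itself use all the outliers. Some slack remains because every element lies in a set, so a random extra set covers at least a $1/n$ fraction of the outliers in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c) for $\eps\le1$]
Build $H(n,1,\gamma)$ with $\gamma=\eps\lambda m/12$, in $\tO(n^2/(\lambda\eps))$ space. Put $q_e=\deg(e)/n\ge1/n$. Then $\eta_e\le q_e/4$, so all elements are light. Return a smallest nonempty family $S$ with
\begin{equation}\label{eq:strict}
w^+(\unc(S))+|S|\gamma/n\le\lambda m .
\end{equation}
It is feasible by Theorem~\ref{thm:sketch}(ii) with $i=|S|$.

Let $O$ be a feasible family of size $k=k_\lambda\ge1$, so that $w^-(\unc(O))\le\lambda m+k\gamma/n$. Add $j=\lceil\eps k\rceil\le k$ independent uniform sets to $O$. An element $e\in\unc(O)$ stays uncovered with probability $(1-q_e)^j$. From $\eta_e\le q_e/4$ we get $(1+\eta_e)(1-q_e)\le(1-\eta_e)(1-q_e/2)$, and hence
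\[
(1+\eta_e)(1-q_e)^j\le(1-\eta_e)\Big(1-\frac1{2n}\Big)^j\le(1-\eta_e)\Big(1-\frac j{4n}\Big).
\]
Thus some family $S\supseteq O$ of at most $k+j=\lceil(1+\eps)k\rceil$ sets satisfies
\[
w^+(\unc(S))\le\Big(1-\frac j{4n}\Big)\Big(\lambda m+\frac{k\gamma}n\Big)\le\lambda m-\frac{2k\gamma}n .
\]
As $|S|\le2k$, it satisfies~\eqref{eq:strict}.
\end{proof}

\subsection{Bicriteria $k$-cover}
Here the algorithm maximizes the sketched coverage minus a term for the gain that is still available.

\begin{lemma}\label{lem:extra}
Let $1\le z\le k$ be integers. One pass and $\tO(nk/(z\delta))$ space suffice to find at most $k+z$ sets covering at least $(1-\delta)\opt_k$ elements.
\end{lemma}
\begin{proof}
If $k+z\ge n$, return $\sets$. Otherwise let $s=k+z$, $x=z/2$ and $y=\lceil z/2\rceil$. Build $H(s,x,\gamma)$ for all $\gamma=\delta2^j/4$ with $0\le j\le\log_2m$. One of these values lies in $(\delta\opt_k/8,\delta\opt_k/4]$. Since $\opt_s\le2\opt_k$, Theorem~\ref{thm:sketch}(iii) bounds the memory of that sketch by an explicit quantity of order $\tO(ns/(x\delta))$. Abandon any sketch that exceeds this quantity, and use the surviving sketch with the least $\gamma$. It has $\gamma\le\delta\opt_k/4$.

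With $G$ as in Lemma~\ref{lem:penalty}(ii), choose $S$ to maximize
\[
w(\Gamma(S))-\tfrac12G(S)\qquad\text{subject to }|S|\le k+y,
\]
and return $S\cup R$. This family has at most $k+z$ sets.

Let $O$ attain $\opt_k$, and let $T$ attain $G(O)$. Then $w(\Gamma(O\cup T))=w(\Gamma(O))+G(O)$ and $G(O\cup T)\le G(O)$. Comparing $S$ with $O\cup T$ gives
\begin{equation}\label{eq:compare}
w(\Gamma(S))-\tfrac12G(S)\ge w(\Gamma(O))+\tfrac12G(O).
\end{equation}
Let $A$ and $B$ be the sets of light elements of $\Gamma(O)\setminus\Gamma(S)$ and of $\Gamma(S)\setminus\Gamma(O)$. By Theorem~\ref{thm:sketch}(i) and (ii),
\begin{equation}\label{eq:loss}
\opt_k-|\Gamma(S\cup R)|\le|A|-|B|\le w(\Gamma(O))-w(\Gamma(S))+\pi(A)+\pi(B)+2\gamma .
\end{equation}
Lemma~\ref{lem:penalty}(ii) gives $\pi(A)\le G(S)/2$ and $\pi(B)\le G(O)/2$. By~\eqref{eq:compare}, the loss is at most $2\gamma\le\delta\opt_k$.
\end{proof}

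\begin{proof}[Proof of Theorem~\ref{thm:upper}(d) for $\eps\le1$]
If $\eps\ge\delta$, apply Lemma~\ref{lem:extra} with $z=\lceil\eps k\rceil$. For $\eps<\delta$ it suffices to find $k$ sets in $\tO(n/\delta^2)$ space.

If $\delta k\ge2$, let $z=\lfloor\delta k/2\rfloor$ and apply the lemma with $k-z$ and $\delta/2$ in place of $k$ and $\delta$. This works because $\opt_{k-z}\ge(1-z/k)\opt_k$.

If $\delta k<2$, take $s=k$ and $x=\delta k/2<1$, so that $R$ is empty. Obtain a sketch with $\gamma\le\delta\opt_k/4$ as in the lemma. Return a family $S$ of $k$ sets whose weight $V=w(\Gamma(S))$ is maximum. Let $g(T)$ be the largest weight that one set adds to $\Gamma(T)$. For $|T|\le k$ we have $w(\Gamma(T))\le V$ and $w(\Gamma(T))+g(T)\le(1+1/k)V$. A convex combination of these gives
\[
w(\Gamma(T))+xg(T)/4\le(1+\delta/8)V.
\]
Apply this to $T=O$ and $T=S$. By Lemma~\ref{lem:penalty}(i), the right side of~\eqref{eq:loss} is at most $\delta V/4+2\gamma$. Finally $V\le\frac43w^-(\Gamma(S))\le\frac43(\opt_k+\gamma)$, so the loss is at most $\delta\opt_k$.
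\end{proof}

\subsection{Large approximation factors}
\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)--(d) for $\eps>1$]
Let $b=\lfloor(1+\eps)/2\rfloor$. As in~\cite{AKL}, replace each group of $b$ consecutive sets by its union. This can be done edge by edge, and it leaves $O(n/\eps)$ sets. Merging does not increase $k^*$ or $k_\lambda$, and it does not decrease $\opt_k$. Run the algorithm for $\eps=1$ on the merged instance, keeping the original value of $L$, and output the members of the chosen groups. The number of sets is at most $2b\le1+\eps$ times the benchmark. The space is $\tO(n/(\eps\lambda))$, $\tO(n^2/(\eps^2\lambda))$ and $\tO(n/(\eps\delta))$, respectively.
\end{proof}

\section{Conclusion}
One sketch gives the optimal space, up to logarithmic factors, for set cover with outliers under both benchmarks and for bicriteria $k$-cover. Three questions are not settled here. We do not know the best dependence on $\eps$ in Theorem~\ref{thm:upper}(a), where the running time must be polynomial. The lower bounds in Theorem~\ref{thm:lower}(b) and (c) are proved for one pass only. For the strict problem, we have no matching lower bound at factors beyond order $(n/\lambda)^{1/3}$.

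\appendix

\section{Deferred proofs for the sketch}\label{app:sketch}
We use Bernstein's inequality in the following form. There is an absolute constant $c_1\ge1$ such that, if $t$ is even and $Y$ is a sum of $t$-wise independent variables with values in $[0,b]$, then
\begin{equation}\label{eq:bern}
\Pr\Big[|Y-\E Y|>c_1\big(\sqrt{t\operatorname{Var}Y}+tb\big)\Big]\le e^{-t}.
\end{equation}
Indeed, the $t$-th central moment is the same as under full independence. There, integrating Bernstein's tail bound gives $\|Y-\E Y\|_t=O(\sqrt{t\operatorname{Var}Y}+tb)$. Markov's inequality then yields~\eqref{eq:bern}. We set $c_0=2(c_1^2+c_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
\emph{Construction.} Store $h$ as a random polynomial of degree less than $2nL$ over the field with $M$ elements. When an edge at $e$ arrives, ignore it if $h(e)>p(1)$, if $e$ is marked, or if the edge is already stored. Otherwise store it, and let $d$ be the number of stored edges at $e$. If now $h(e)>p(d)$ or $\eta(d)>\frac14$, erase these edges and mark $e$. Since $p$ is nonincreasing and $\eta$ is nondecreasing, the result is the sketch of Definition~\ref{def:sketch}.

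\emph{Part (i).} Since $x\le s$, a heavy element has $\deg(e)/n>2L/x$. If such an element exists, then $x>2L$ and $\lfloor x\rfloor\ge x/2$, so $R$ misses it with probability at most $e^{-L}$. The total failure probability is at most $me^{-L}$.

\emph{Part (ii).} Fix $i$ and a set $A$ of light elements, and put $\theta=\sum_{e\in A}\eta_e$. Then $\E w^\pm(A)=|A|\pm\theta$. Elements with $p_e=1$ contribute constants. Every other element has $1/p_e\le\beta\eta_e$, so its term lies in $[0,\beta]$ and has variance at most $4\beta\eta_e$. Apply~\eqref{eq:bern} with $t=2iL$. Except with probability $2e^{-2iL}$, both $w^+(A)$ and $w^-(A)$ differ from their means by at most
\[
c_1\big(2\sqrt{t\beta\theta}+t\beta\big)\le\theta+(c_1^2+c_1)t\beta=\theta+i\gamma/s .
\]
This gives the two inequalities for $A$. For each $i$ there are at most $2(n+1)^{2i}\le2e^{iL}$ relevant sets $A$, and they do not depend on $h$. The total failure probability is at most $\sum_{i\ge1}4e^{-iL}\le8e^{-L}$.

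\emph{Part (iii).} Let $Z_e$ be the number of $d\in\{1,\dots,\deg(e)\}$ with $h(e)\le p(d)$. At all times the edges and the mark of $e$ occupy $O(Z_e)$ words. As $p(d)\le2/(\beta\eta(d))$,
\[
\E Z_e\le\frac{16L}{\beta x}\sum_{d=1}^{\deg(e)}\min\Big\{s,\frac nd\Big\}
\le\frac{16Ln(1+\ln n)}{\beta x}\min\Big\{1,\frac{s\deg(e)}n\Big\}.
\]
A family of $s$ independent uniform sets covers $e$ with probability at least $\frac12\min\{1,s\deg(e)/n\}$. So these minima sum to at most $2\opt_s$, and $Z=\sum_eZ_e$ has $\E Z=\tO(ns\,\opt_s/(x\gamma))$. Since $Z_e\le n$, we have $\operatorname{Var}Z\le n\,\E Z$. By~\eqref{eq:bern} with $t=2L$, we get $Z\le2\E Z+O(nL)$ except with probability $e^{-L}$. The function $h$ and the family $R$ take $\tO(n)$ bits.
\end{proof}

\section{Hardness results}\label{app:hard}
Throughout, Alice holds the first part of the stream and Bob holds the rest. Each lists their edges in sorted order. An $r$-pass algorithm with $\sigma$ bits of memory gives a public-coin protocol with at most $2r\sigma$ bits of communication, whose last message is the final memory state. We add empty sets when necessary to reach exactly $n$ sets. An output larger than the stated budget is replaced by the empty family.

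\subsection{Large budgets and many passes}
In unique disjointness, the players hold $X,Y\in\{0,1\}^N$ with at most one common $1$, and must decide whether there is one. This requires $\Omega(N)$ bits of randomized communication~\cite{Razborov}.

\begin{lemma}\label{lem:disj}
Let $k\le n/200$ be at least a sufficiently large constant. Suppose that, on instances with a full cover of size at most $k$, an $r$-pass algorithm finds at most $n/100$ sets missing at most $\lambda m$ elements. Then $\sigma=\Omega\big(k/(r\lambda\log(k/\lambda))\big)$.
\end{lemma}
\begin{proof}
Once the coins are fixed, the algorithm has at most $2^\sigma$ possible outputs.

If $\lambda>1/50$, take $k$ elements and put each into one uniformly random set. A fixed output covers at least half of them with probability at most $2^k100^{-k/2}=5^{-k}$. Hence $\sigma=\Omega(k)$.

Otherwise let $t=k-2$ and $N=\lfloor t/(50\lambda)\rfloor\ge t$. Given a unique disjointness instance of length $N$, append $N$ coordinates of each of the types $(0,0)$, $(0,1)$ and $(1,0)$, and $t-1$ coordinates of type $(1,1)$. Identify the $m\le5N$ coordinates with the elements by a public random bijection. Note that $\lambda m\le t/10$.

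Alice's set $A$ consists of the elements where her bit is $0$, and Bob's set $B$ of those where his bit is $0$. Using public coins, each element is also put independently into one uniformly random set among $F_1,\dots,F_{n-2}$, which Bob streams. At most $t$ elements lie outside $A\cup B$, so there is a cover of size at most $k$.

Call an element \emph{flagged} if it lies in some $F_i$ in the output. A fixed output flags each element independently with probability at most $1/99$. So it flags more than $N/10$ elements with probability at most $e^{-c'N}$, for an absolute constant $c'>0$. If $\sigma\ge c'N$ we are done. Otherwise a union bound over the outputs shows that, with probability at least $0.99$, at most $N/10$ elements are flagged.

Given the stream and the algorithm's coins, each original coordinate is uniformly distributed among the elements of its type. Thus a coordinate that is not a common $1$ is flagged with probability at most $0.11$. A common $1$ is flagged with probability at least $\frac23\cdot\frac9{10}=0.6$. After $O(\log N)$ independent repetitions, Bob decides disjointness by checking whether some original coordinate was flagged in at least a third of them. Hence $r\sigma\log N=\Omega(N)$.
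\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $k=\lfloor n/(200(1+\eps))\rfloor$ in Lemma~\ref{lem:disj}. Then $\lceil(1+\eps)k\rceil\le n/100$.
\end{proof}

\subsection{Small budgets and one pass}
\begin{lemma}\label{lem:index}
Let $D\ge1$, $U\ge2D$ and $n\ge180D$ be integers. There is a family of instances with $n$ sets, a common number $m\le150DU$ of elements, and a full cover of size $k=30(D+2)\le90D$, with the following property. Any one-pass algorithm that finds $S$ with
\[
|S|+|\unc(S)|/D\le k+3
\]
uses $\Omega(nDU)$ space.
\end{lemma}
\begin{proof}
Let $V=\lfloor n/60\rfloor$. The instance consists of $30$ disjoint blocks. Each block has data elements $(u,j,b)\in[U]\times[D]\times\{0,1\}$, and $D+2$ further groups $P_0,\dots,P_{D+1}$ of $U$ elements each. For each block Alice holds a uniform table $X\in\{0,1\}^{V\times U\times D}$. For $j\in[D]$, $b\in\{0,1\}$ and $v\in[V]$, she streams
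\[
F_{j,b}=P_j\cup\{(u,j,b):u\in[U]\},\qquad C_v=\{(u,j,b):b\ne X[v,u,j]\}.
\]
Bob draws $v^*\in[V]$ and $u^*\in[U]$ uniformly. In each block he adds $P_0$ to $C_{v^*}$, and streams the set $B=P_{D+1}\cup\{(u,j,b):u\ne u^*\}$. There are $30(2D+V+1)\le n$ sets. A block is covered by $B$, $C_{v^*}$ and the $D$ sets $F_{j,X[v^*,u^*,j]}$.

Define the \emph{excess} of a block as the number of its sets in $S$, plus $1/D$ times the number of its uncovered elements, minus $D+2$. Every set meets at most one group $P_j$, and missing a group costs $U/D\ge2$. So the excess is at least $1$ unless $S$ takes from the block exactly $B$, $C_{v^*}$ and one set $F_{j,b_j}$ for each $j$. In that case the excess equals the fraction of indices $j$ with $b_j\ne X[v^*,u^*,j]$.

In blocks of the latter kind Bob guesses $b_j$ for $X[v^*,u^*,j]$, and elsewhere he guesses arbitrarily. If the total excess is at most $3$, then at most $3D$ of his $30D$ guesses are wrong. He therefore predicts a uniformly chosen one of Alice's $30VUD$ bits with probability at least $0.6$. By Fano's inequality and the independence of these bits, her message has $\Omega(VUD)$ bits.
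\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $\mu=\eps+\lambda$. If $\mu>1/200$, then $1+\eps\le201\mu$ and part (a) suffices. Otherwise use Lemma~\ref{lem:index} with $D=\lfloor1/(200\mu)\rfloor$ and $U=\lfloor1/(100\lambda)\rfloor$. A correct output satisfies
\[
|S|+|\unc(S)|/D-k\le90\eps D+1+150\lambda U\le3 .\qedhere
\]
\end{proof}

\subsection{The strict problem}
We use the following padding. Take an instance with $m_0$ elements and a full cover of size $k$. Add $d=\lfloor\lambda m_0/(1-\lambda)\rfloor\le2\lambda m_0$ dummy elements, partitioned into dummy sets of size at most $\Lambda$. Then $\lfloor\lambda(m_0+d)\rfloor=d$. Consequently $k_\lambda\le k$, and a feasible family with $j$ dummy sets misses at most $j\Lambda$ original elements.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Suppose first that $\eps\le1/200$. Use Lemma~\ref{lem:index} with $n_0=\lfloor n/2\rfloor$ sets, $D=\lfloor1/(200\eps)\rfloor$ and $U=\lfloor n_0/(300\lambda)\rfloor$. Its hypotheses hold because $D\le n/2000$. As $d\le300\lambda DU\le n_0D$, we can pad with $n_0$ dummy sets and $\Lambda=D$. The original sets in a correct output then satisfy the inequality of the lemma, since $\eps k+1\le3$. Hence $\sigma=\Omega(n^2/(\lambda\eps))$.

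For $\eps>1/200$ we adapt the trap construction of~\cite{AKL}. Put
\[
K=\lceil3(1+\eps)\rceil,\quad q=20K,\quad\Lambda=\lceil3\ln(100n)\rceil,\quad D=q\Lambda,\quad V=\lfloor n/3\rfloor,\quad P=\Big\lfloor\frac V{2\lambda q^2}\Big\rfloor .
\]
For small $c$, the hypotheses give $P\ge2q$ and $q+1\le n/3$. The original elements are $[P]\times[D]\times[q]$. Since $d\le2\lambda PDq\le V\Lambda$, we can pad with $V$ dummy sets of size at most $\Lambda$.

Alice holds independent uniform strings $X[v,i]\in[q]^D$ for $v\in[V]$ and $i\in[P]$. She streams the sets $C_v=\{(i,j,X[v,i]_j):i\in[P],\,j\in[D]\}$. Draw uniformly $v^*\in[V]$, distinct positions $i_1,\dots,i_q\in[P]$, and $a^*\in[q]$. Let $Z_a=X[v^*,i_a]$ for $a\neq a^*$, and let $Z_{a^*}$ be a fresh uniform string. Bob receives the positions and the strings $Z_a$. He streams the sets $F_a=\{(i_a,j,(Z_a)_j):j\in[D]\}$, the set $B$ of all other original elements, and the dummy sets.

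The sets $B$, $C_{v^*}$ and $F_{a^*}$ cover the original elements, so a correct output has at most $K$ sets. Each $|C_v\cap F_{a^*}|$ is binomial with mean $\Lambda$. With probability at least $0.99$, all of them are at most $2\Lambda$. In that event, a family of at most $K$ sets that has $j$ dummy sets and omits $F_{a^*}$ misses at least $D-2\Lambda K>j\Lambda$ original elements, and is infeasible. So the output contains $F_{a^*}$ with probability at least $0.65$.

Now change the experiment by setting $Z_{a^*}=X[v^*,i_{a^*}]$. The stream becomes independent of $a^*$, so the output contains $F_{a^*}$ with probability at most $K/q=0.05$. Let $\Pi$ be Alice's message, and condition all informations on the coins. Pinsker's inequality, applied to the two experiments, gives
\begin{equation}\label{eq:trap}
I\big(X[v^*,i_{a^*}];\Pi\ \big|\ v^*,a^*,i_1,\dots,i_q,(X[v^*,i_a])_{a\ne a^*}\big)=\Omega(1).
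\end{equation}
For fixed $v$, expand $I(X[v,\cdot];\Pi)$ by the chain rule along a uniformly random order of the $P$ positions. The strings are independent, so the expected terms are nondecreasing. The $q$-th term is therefore at most $I(X[v,\cdot];\Pi)/(P-q+1)$. Its average over $v$ is the left side of~\eqref{eq:trap}, and $\sum_vI(X[v,\cdot];\Pi)\le\sigma$. Hence $\sigma=\Omega(VP)=\Omega(n^2/(\lambda(1+\eps)^2))$. This suffices because $1+\eps\le201\eps$.
\end{proof}

\subsection{Bicriteria $k$-cover}
Assadi's bound~\cite{Assadi} concerns solutions without extra sets. To handle extra sets, we hide a correlation-detection problem inside disjointness. Compositions of this kind are used for distinct elements in~\cite{WZ,DKL}. We need two known facts about protocols with private coins and any number of rounds.
\begin{enumerate}
\item[(F1)] (Hadar et al.~\cite{HLPS}.) Let the inputs $(X,Y)$ consist of independent pairs of uniform bits, each pair agreeing with probability $(1+\rho)/2$. Let $P^\rho$ be the law of the transcript $\Pi$. Then $D(P^\rho\|P^0)\le\rho^2I(\Pi;X,Y)$, where the information is taken under correlation $\rho$.
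\item[(F2)] (Bar-Yossef et al.~\cite{BJKS}.) Suppose each player holds one bit. Let $\Pi_z$ be the law of the transcript on input $z\in\{0,1\}^2$, and let $\mathsf h$ be the Hellinger distance. Then $\mathsf h(\Pi_{00},\Pi_{11})=\mathsf h(\Pi_{01},\Pi_{10})$. If $Z$ is uniform on two inputs $z,z'$, then $I(\Pi;Z)\ge\mathsf h^2(\Pi_z,\Pi_{z'})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(d)]
Let $\mu=\eps+\delta$. If $\mu>1/2000$, apply Lemma~\ref{lem:disj} with $\lambda=\delta$, as in part (a); its instances have $\opt_k=m$. So assume $1/n\le\mu\le1/2000$, and put
\[
\rho=1000\mu\le\tfrac12,\qquad\nu=\frac\delta{2\mu}\le\tfrac12,\qquad J=n-2,\qquad t=\lfloor J/4\rfloor,\qquad k=t+2 .
\]
Then $J\le5t$ and $n\le6t$. The budget is $K\le(1+\eps)t+5\le(1+31\mu)t\le1.02t$.

\emph{The instance.} The sets $F_1,\dots,F_J$ partition the elements into groups of size $N=\lceil C\ln n/(\nu\rho^2)\rceil$, for a large constant $C$. Draw independent uniform bits $\xi_1,\dots,\xi_J$. Each $e\in F_j$ independently receives a type $W_e$ and a pair of bits $Z_e=(X_e,Y_e)$, as follows.
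\begin{itemize}
\item With probability $\nu$ the type is $*$, and $X_e,Y_e$ are uniform with correlation $\rho\xi_j$.
\item With probability $(1-\nu)/2$ the type is $\mathsf a$, the bit $X_e$ is uniform, and $Y_e=0$.
\item With probability $(1-\nu)/2$ the type is $\mathsf b$, the bit $Y_e$ is uniform, and $X_e=0$.
\end{itemize}
Alice streams $A=\{e:X_e=0\}$. Bob streams $B=\{e:Y_e=0\}$ and the sets $F_j$.

\emph{The output reveals $\xi$.} Put $\omega=N\nu/4$. By the Chernoff bound, with probability at least $0.99$ there are at least $t$ indices with $\xi_j=1$, and every $|F_j\setminus(A\cup B)|$ is within $\rho\omega/1000$ of $\omega(1+\rho\xi_j)$. Suppose that this happens and that the algorithm succeeds. Let $t_1$ be the number of sets $F_j$ with $\xi_j=1$ in the output $S$. Then
\begin{align*}
\opt_k&\ge|A\cup B|+t\omega(1+0.999\rho),\\
|\Gamma(S)|&\le|A\cup B|+K\omega(1+0.001\rho)+t_1\rho\omega .
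\end{align*}
Also $\opt_k-|\Gamma(S)|\le\delta JN\le40\mu t\omega$. Together these give $t_1\ge0.9t$. Hence $\sum_{j:F_j\in S}(2\xi_j-1)$ is at least $0.78t$ with probability at least $0.65$. It is always at least $-1.02t$, so its expectation is at least $0.15t$.

Fix the coins so that this bound on the expectation persists. Let $Q_j^b$ be the law of the transcript $\Pi$ given $\xi_j=b$. The transcript determines $S$, so the total variation distances between $Q_j^1$ and $Q_j^0$ sum to at least $0.3t$. By the Pinsker and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:kl}
\sum_jD(Q_j^1\|Q_j^0)=\Omega(n).
\end{equation}

\emph{Revealing $\xi$ is expensive.} Let $Z_e^*$ equal $Z_e$ if $W_e=*$, and a blank otherwise. A subscript $-e$ means that coordinate $e$ is omitted. For each type $\tau$, define
\[
I_e^\tau=I(\Pi;Z_e\mid\xi,W_{-e},Z^*_{-e},W_e=\tau).
\]
Fix $j$. Condition on $W$, on the bits $\xi_{j'}$ with $j'\ne j$, and on $Z^*$ outside $F_j$. These variables are independent of $\xi_j$. The players can now sample the pairs of types $\mathsf a$ and $\mathsf b$ privately, so (F1) applies to the pairs of type $*$ in $F_j$. By convexity of divergence, and since $\Pr[\xi_j=1]=\frac12$,
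\begin{equation}\label{eq:sdpi}
D(Q_j^1\|Q_j^0)\le2\rho^2I\big(\Pi;Z^*_{F_j}\ \big|\ \xi,W,Z^*_{\elements\setminus F_j}\big)\le2\rho^2\nu\sum_{e\in F_j}I_e^* .
\end{equation}
The second step uses the chain rule and the independence of the pairs given $\xi$ and $W$.

We claim that $I_e^*=O(I_e^{\mathsf a}+I_e^{\mathsf b})$. Fixing $\xi$, $W_{-e}$ and $Z^*_{-e}$ leaves a private-coin protocol on the single pair $Z_e$. By (F2) and the triangle inequality, every $\mathsf h^2(\Pi_z,\Pi_{z'})$ is at most a constant times the sum of the informations under types $\mathsf a$ and $\mathsf b$. Under type $*$ each $z$ has probability at least $\frac18$, so the mixture $\bar\Pi$ of the four laws satisfies $\Pi_z\le8\bar\Pi$ pointwise. Bounding divergence (in nats) by $\chi^2$, and using the convexity of $\mathsf h^2$, we get
\[
D(\Pi_z\|\bar\Pi)\le2(1+\sqrt8)^2\,\mathsf h^2(\Pi_z,\bar\Pi)=O\big(\max_{z'}\mathsf h^2(\Pi_z,\Pi_{z'})\big).
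\]
Averaging over $z$ and over the fixed variables proves the claim.

Finally, the pairs $Z_e$ are independent given $\xi$, $W$ and $Z^*$, so
\[
\frac{1-\nu}2\sum_e\big(I_e^{\mathsf a}+I_e^{\mathsf b}\big)=\sum_eI(\Pi;Z_e\mid\xi,W,Z^*)\le I(\Pi;Z\mid\xi,W,Z^*)\le2r\sigma .
\]
Combining this with the claim, \eqref{eq:kl} and \eqref{eq:sdpi} gives $r\sigma=\Omega(n/(\rho^2\nu))=\Omega(n/(\delta\mu))$.
\end{proof}

\end{document}
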